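\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbV}{\mathbb V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\trunc}{\mathrm t_0}
\newcommand{\bfMap}{\mathbf{Map}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
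\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spa}{Spa}

\begin{document}
\title[Derived mapping stacks without properness or flatness]{Derived mapping stacks in rigid analytic geometry without properness or flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a mapping stack, or more generally a Weil restriction, to be a derived rigid analytic stack.
The source is a strongly quasi-compact derived analytic stack of finite tor-amplitude over the base; it need not be proper or flat.
The target is arbitrary.
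The condition is that the tangent cohomology be finitely generated in affinoid families.
We show that neither assumption on the source can be removed.
We also prove that a quasi-compact separated derived analytic space has representable mapping stacks into all targets if and only if it is proper and of finite tor-amplitude.
This extends the theorem of Porta and Yu on derived Hom spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a complete non-archimedean field of any characteristic, whose valuation is nontrivial.
Let $f\colon X\to S$ and $Z\to X$ be morphisms of derived $k$-analytic stacks.
For a derived affinoid space $T$ over $S$, write $X_T$ for the derived fiber product $X\times_ST$.
The \emph{Weil restriction} of $Z$ along $f$ is the stack over $S$ given by
\[ f_*Z\colon T\longmapsto \Map_X(X_T,Z). \]
For $Z=X\times_SY$, it is the mapping stack $\bfMap_S(X,Y)$.

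Porta and Yu proved that $\bfMap_S(X,Y)$ is a derived analytic space when $S,X,Y$ are rigid analytic spaces, $X$ is proper and flat over $S$, and $Y$ is separated over $S$ (cf.\ \cite[Theorem 8.6]{PYHom}).
They rely on the representability of the truncation, due to Conrad and Gabber \cite{CG}.
For targets that are stacks, their result is conditional on such a representability statement (cf.\ \cite[Proposition 8.5]{PYHom}).
In this paper, we determine when $f_*Z$ is representable, with no assumption on $Z$ and with neither properness nor flatness of $f$.

\begin{thm}[cf.\ Theorem \ref{thm:main}]\label{intro:main}
Assume that $f$ is strongly quasi-compact and has finite tor-amplitude.
Then the following are equivalent:
\begin{enumerate}
\item $f_*Z$ is a derived $k$-analytic stack.
\item For every integral $k$-affinoid space $T$ over $S$, every $X$-morphism $\sigma\colon X_T\to Z$ and every $i\in\mathbb Z$, the $\cO(T)$-module $\Ext^i_{X_T}(\sigma^*\bbL_{Z/X},\cO_{X_T})$ is finitely generated.
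\end{enumerate}
\end{thm}

The two assumptions on $f$ are recalled in Section \ref{sec:review}.
The first holds for all quasi-compact quasi-separated morphisms of spaces.
The second holds for flat morphisms, and for \emph{every} morphism from a quasi-compact rigid space to a smooth one.
The theorem becomes false if either assumption is dropped (cf.\ Proposition \ref{prop:counter}).

Condition (2) is automatic when $f$ is proper.
So $\bfMap_S(X,Y)$ is a derived analytic stack for every proper morphism of stacks $X\to S$ of finite tor-amplitude and every $Y$ (cf.\ Corollary \ref{cor:proper}).
Among separated spaces, there are no other sources with this property:

\begin{thm}[cf.\ Theorem \ref{thm:converse}]\label{intro:converse}
Let $S$ be a derived $k$-affinoid space, and $X$ a quasi-compact separated derived $k$-analytic space over $S$.
Then $\bfMap_S(X,Y)$ is a derived $k$-analytic stack for every derived $k$-analytic stack $Y$ over $S$ if and only if $X\to S$ is proper and has finite tor-amplitude.
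\end{thm}

For a fixed target, on the other hand, Theorem \ref{intro:main} applies to non-proper sources.

\begin{cor}[cf.\ Corollary \ref{cor:picard}]
Let $X$ be a quasi-compact quasi-separated rigid $k$-analytic space.
Its derived Picard stack is a derived $k$-analytic stack if and only if $H^i(X,\cO_X)$ is finite-dimensional for every $i$.
\end{cor}

Example \ref{eg:circle} is a non-proper surface satisfying this condition.
Let us mention two limits of these results.
We prove representability by a stack; the finer conclusion of Porta and Yu that one gets a separated \emph{space} under their hypotheses still rests on \cite{CG}.
Moreover, we do not know whether Theorem \ref{intro:converse} remains true when $X$ is only assumed quasi-separated.

When $X$ and $Y$ are algebraic, analytic mapping stacks have been compared with algebraic ones, under Tannakian hypotheses on $Y$, by Holstein and Porta \cite{HP} and by Wang \cite{Wang}.
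Warner \cite{War} studied Artin's criteria and the Picard functor for adic spaces.
Recently, Mikami \cite{Mik} proved a criterion of this type and applied it to the analytic Emerton--Gee stack.
In algebraic geometry, mapping stacks and non-flat Weil restrictions are treated in \cite{SAG,HLP,HKR}.
Our proof uses none of these representability results, nor that of Conrad and Gabber.

By the representability theorem of \cite{PYRep}, the problem is to construct an atlas of the truncation of $f_*Z$.
We use the slice method of Kuranishi \cite{Kur} and Douady \cite{Dou}.
In Sections \ref{sec:closed} and \ref{sec:models}, we resolve source and target simplicially, in the spirit of \cite{Pri}, and we embed the resolution of the source into polydisks.
This removes the need for flatness, and covers $f_*Z$ by the zero locus of an analytic map between Banach modules.
Without properness, no compact operator is available to split the linear part of this map.
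We show instead in the appendix that finiteness of cohomology alone forces a splitting over a dense Zariski open subset of the parameter space.
This gives finite-dimensional charts in Section \ref{sec:charts}, and we conclude by noetherian induction in Section \ref{sec:main}.
The idea of reaching non-classical points through convergent versal families over affinoids with free cohomology also appears in \cite{Mik}.

\bigskip
\noindent\textbf{Notations and terminology.}
We work in the framework of \cite{PYHom,PYRep}.
Stacks are hypercomplete \'etale sheaves of spaces on derived $k$-affinoid spaces, and a derived $k$-analytic stack is a stack that is $n$-geometric for some $n$.
An \emph{affinoid} is underived unless we say otherwise, and it is \emph{integral} if its algebra is a domain.
We write $\cO(R)$ for the simplicial algebra of functions on a derived affinoid $R$, and call $R$ \emph{$j$-truncated} if $\cO(R)$ is.
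We write $\bbL$ for the analytic cotangent complex, $R[N]$ for the split square-zero extension of $R$ by $N$, and $\bD^r_R$ for the closed unit polydisk over $R$.
Indexing is homological, and $H^i\coloneqq\pi_{-i}$.
Topological statements refer to the adic space associated to the truncation.

\section{Review of basic definitions}\label{sec:review}

We collect here the foundational results that we need, and some elementary complements.

For a derived affinoid $R$, coherent sheaves on $R$ are the same as coherent $\cO(R)$-modules, and pullbacks of derived affinoids along finite maps are computed by algebraic tensor products (cf.\ \cite[Theorem 3.4, Proposition 4.2]{PYHom}).
By \cite{PYRep}, every morphism $R'\to R$ of derived affinoids factors through a closed immersion into some $\bD^r_R$.
Moreover, a smooth morphism of derived analytic stacks has a perfect cotangent complex of tor-amplitude $\le0$.
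We say that a stack is \emph{compatible with Postnikov towers} if it is infinitesimally cartesian and convergent.

\begin{thm}[{\cite[Theorem 7.1]{PYRep}}]\label{thm:rep}
A stack $F$ is $n$-geometric if and only if it is compatible with Postnikov towers, it has a global analytic cotangent complex, and $\trunc F$ is an $n$-geometric underived analytic stack.
\end{thm}

If $Z\to X$ is $n$-representable, then by induction on $n$ the complex $\bbL_{Z/X}$ is $(-n-1)$-connective, and $\Map_X(R,Z)$ is $(n+j+1)$-truncated for every $j$-truncated derived affinoid $R$ over $X$.

\begin{defin}
Derived affinoids are \emph{strongly quasi-compact}.
Inductively, an $n$-geometric stack $X$ is strongly quasi-compact if it has a smooth covering $U\to X$ by a single derived affinoid such that $U\times_XU$ is strongly quasi-compact.
A morphism is strongly quasi-compact if all its pullbacks to derived affinoids are.
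\end{defin}

Strongly quasi-compact stacks are closed under finite limits.

\begin{defin}
A morphism $X\to S$ of derived analytic stacks has \emph{tor-amplitude $\le e$} if for every finite extension $\kappa/k$ and every $\Sp\kappa\to S$, every derived affinoid smooth over $X\times_S\Sp\kappa$ is $e$-truncated.
It has \emph{finite tor-amplitude} if this holds for some $e$.
\end{defin}

This notion is stable under base change.
By the next lemma, it agrees for spaces with \cite[Definition 7.2]{PYHom}.

\begin{lem}\label{lem:tor}
Let $U\to R$ be a morphism of derived affinoids of tor-amplitude $\le e$.
\begin{enumerate}
\item The $\cO(R)$-module $\cO(U)$ has tor-amplitude $\le e$. In particular, if $R$ is $j$-truncated, then $U$ is $(j+e)$-truncated.
\item For a closed immersion $U\to\bD^r_R$ over $R$, the $\cO(\bD^r_R)$-module $\cO(U)$ is perfect.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), it suffices to show that $H\coloneqq\pi_i(\cO(U)\otimes N)$ vanishes for $i>e$ and $N=\pi_0\cO(R)/\fp$ with $\fp$ prime.
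For $\fp$ maximal, this is the hypothesis.
Otherwise, noetherian induction gives $H=aH$ for all $a\notin\fp$.
Every maximal ideal of $\pi_0\cO(U)$ contracts to a maximal ideal, so it contains such an $a$.
Hence $H=0$ by Nakayama's lemma.
For (2), the fibers of $\bD^r_R\to R$ are regular of dimension $r$.
So the fibers of the almost perfect module $\cO(U)$ at all maximal ideals are $(e+r)$-truncated.
\end{proof}

Let $R_0\to R$ be a closed immersion of derived affinoids, whose truncation is defined by $g_1,\dots,g_s$.
The affinoid domains $\{|g_1|,\dots,|g_s|\le|\varpi|\}$, for $\varpi\in k^\times$, are called the \emph{tubes} around $R_0$.

\begin{lem}\label{lem:tube}
\begin{enumerate}
\item Every open subset of $R$ containing $R_0$ contains a tube.
\item Every \'etale morphism of derived affinoids $R_0'\to R_0$ is the pullback of an \'etale morphism of derived affinoids $R'\to R$. If the former is surjective, then the latter is surjective over a tube.
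\end{enumerate}
\end{lem}

\begin{proof}
The intersection of the tubes is $R_0$, so (1) follows from the compactness of the constructible topology.
For (2), we may pass to truncations.
By \cite[Proposition 1.7.1]{Hub}, $R_0'$ is defined in some $\bD^r_{R_0}$ by $r$ equations with invertible Jacobian.
Lift the equations to $\bD^r_R$.
By (1), the Jacobian is invertible on a tube around $R'_0$ in their zero locus, and we take this tube for $R'$.
The last assertion follows from (1), since \'etale maps are open.
\end{proof}

For a morphism of stacks $G\to G'$, a point $R\to G$ and a connective coherent $\cO(R)$-module $N$, let $\Der_{G/G'}(R,N)$ denote the fiber of
\[ G(R[N])\longrightarrow G(R)\times_{G'(R)}G'(R[N]) \]
over the canonical point.

\begin{defin}
Let $1\le q\le\infty$.
The morphism $G\to G'$ is \emph{$q$-smooth} if $\Der_{G/G'}(R,N[i])$ is connected for every affinoid $R\to G$, every finite $\cO(R)$-module $N$ and every integer $1\le i\le q$.
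\end{defin}

This class of morphisms is stable under composition and base change, and the definition involves only the values of $G$ and $G'$ on $q$-truncated derived affinoids.
Suppose that $G$ and $G'$ are infinitesimally cartesian stacks over $S$, and that $G\to G'$ is $q$-smooth.
The long exact sequence shows that
\begin{equation}\label{eq:compare}
\pi_0\Der_{G/S}(R,N[i])\longrightarrow\pi_0\Der_{G'/S}(R,N[i])
\end{equation}
is surjective for $i=0$ and injective for $1\le i\le q$.
Moreover, $G\to G'$ has the lifting property with respect to square-zero extensions of affinoids, because the obstruction lies in $\pi_0\Der_{G/G'}(R,N[1])$.

\section{The cotangent complex of a Weil restriction}\label{sec:cotangent}

Our aim in this section is to verify the infinitesimal conditions of Theorem \ref{thm:rep}.
Let $S$ be a derived affinoid, $f\colon X\to S$ a derived analytic stack, and $Z\to X$ an $n$-representable morphism.
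Put $F\coloneqq f_*Z$.

The stack $F$ is the fiber of $\bfMap_S(X,Z)\to\bfMap_S(X,X)$ over the identity.
So it is compatible with Postnikov towers by \cite[Lemmas 8.1 and 8.2]{PYHom}, which make no assumption on the source.
For a point $\sigma\colon R\to F$ and a coherent $\cO(R)$-module $N$, put
\[ \bbT_\sigma(N)\coloneqq\RHom_{X_R}(\sigma^*\bbL_{Z/X},f^*N). \]
For $N$ connective, we have $X\times_SR[N]\simeq X_R[f^*N]$, and therefore
\begin{equation}\label{eq:der}
\Der_{F/S}(R,N)\simeq\Omega^\infty\bbT_\sigma(N).
\end{equation}

From now until the end of Section \ref{sec:charts}, we assume that $f$ is strongly quasi-compact of tor-amplitude $\le e$, and that condition (2) of Theorem \ref{intro:main} holds.
We refer to this condition as (Fin).
All these assumptions are stable under base change in $S$.

\begin{prop}\label{prop:cotangent}
The morphism $F\to S$ has a global analytic cotangent complex.
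\end{prop}

\begin{proof}
We argue by duality, as in \cite{Hall}.
Fix $\sigma\colon R\to F$ and put $A\coloneqq\cO(R)$.
By Lemma \ref{lem:tor}, if $N$ is $j$-truncated then $\bbT_\sigma(N)$ is $(j+e+n+1)$-truncated.
For a finite map $g\colon R'\to R$, we have $\bbT_\sigma(g_*N')\simeq\bbT_{\sigma g}(N')$.
So (Fin) says that $\bbT_\sigma(\pi_0A/\fp)$ is coherent for every prime $\fp$.
By d\'evissage, $\bbT_\sigma(N)$ is coherent for every truncated coherent $N$.

Choose a finite map $\Lambda\to A$ from a Tate algebra.
As $\Lambda$ is regular, $D\coloneqq\RHom_\Lambda(-,\Lambda)$ is an involution of $\Coh(A)$ of finite amplitude, and $D\simeq\RHom_A(-,\omega)$ with $\omega\coloneqq DA$.
For an almost perfect $A$-module $L$, the $A$-linearity of $\bbT_\sigma$ gives a natural map
\[ \bbT_\sigma(DL)\longrightarrow\RHom_A(L,\bbT_\sigma(\omega)). \]
It is an equivalence when $L$ is perfect.
Both sides are concentrated in arbitrarily low degrees when $L$ is sufficiently connective, so it is always an equivalence.
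Put $\bbL_\sigma\coloneqq D\bbT_\sigma(\omega)$, which is almost perfect.
Taking $L=DN$, we get
\[ \bbT_\sigma(N)\simeq\RHom_A(DN,\bbT_\sigma(\omega))\simeq\RHom_A(\bbL_\sigma,N) \]
for truncated coherent $N$.
Passing to the limit over the Postnikov tower gives the same formula for connective coherent $N$.

For any $g\colon R'\to R$, pulling back derivations gives a map $\bbL_{\sigma g}\to g^*\bbL_\sigma$, compatible with composition.
It is an equivalence when $g$ is finite.
A classical point of $R'$ is finite over both $R'$ and $R$.
So in general the map is an equivalence at all classical points, and hence an equivalence.
\end{proof}

\section{Weil restriction along closed immersions}\label{sec:closed}

This section contains the local construction that replaces flatness.

For a perfect complex $L$ on a derived affinoid $P$, let $\bbV(L)$ be the stack over $P$ given by $R\mapsto\Omega^\infty(L\otimes_{\cO(P)}\cO(R))$.
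Fix an affinoid $P_0$.
A \emph{chart} of a stack $G$ at a point $s\in G(P_0)$ is a factorization of $s$ through an $\infty$-smooth morphism $V\to G$ from a derived affinoid.
We do not require it to be surjective.

\begin{lem}\label{lem:zero}
Let $G'$ be the zero locus of a morphism $c\colon G\to\bbV(L)$, and let $s\in G'(P_0)$.
If $G$ has a chart at the image of $s$, then $G'$ has a chart at $s$.
\end{lem}

\begin{proof}
Given a fiber sequence $L'\to L\to L''$, the stack $G'$ is the zero locus of a map $G''\to\bbV(L')$, where $G''$ is the zero locus of $G\to\bbV(L'')$.
So we may assume that $L=Q[j]$ with $Q$ finite projective.
After pulling back to a chart, we may also assume that $G=P$.

If $j\le0$, then $\bbV(L)$ is a derived analytic space whose zero section is a closed immersion, so $G'$ is a derived affinoid.
If $j\ge1$, then $c$ is nullhomotopic, so $G'\simeq\bbV(Q[j-1])$.
For $j=1$ this is a vector bundle, and $s$ factors through an affinoid domain in it.
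For $j\ge2$, the point $s$ factors through the zero section.
The latter is $\infty$-smooth, since its space of relative derivations into $N[i]$ is $\Omega^\infty(Q\otimes N[i+j-2])$.
\end{proof}

\begin{prop}\label{prop:closed}
Let $\iota\colon U\to P$ be a closed immersion of derived affinoids such that $\cO(U)$ is perfect over $\cO(P)$.
Let $C\to U$ be a morphism of derived affinoids.
Let $s\colon P_0\to\iota_*C$ be a point such that $P_0\to P$ is a closed immersion.
Then for every finite $q$, the point $s$ factors through a $q$-smooth morphism $V\to\iota_*C$ from a derived affinoid.
\end{prop}

\begin{proof}
Choose a closed immersion $C\to C_0\coloneqq\bD^r_U$.

\step{Step 1. A chart of $\iota_*C_0$.}
The stack $\iota_*C_0$ is a substack of $\iota_*\bA^r_U=\bbV(\cO(U)^r)$.
The point $s$ gives $r$ power-bounded functions on $P_0\times_PU$.
Lift them to $\tilde s\in\pi_0\cO(P)^r$.
By Lemma \ref{lem:tube}, there is a tube $P'$ around $P_0$ such that $\tilde s$ is power-bounded on $P'\times_PU$.
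Then $y\mapsto\tilde s+y$ defines a morphism $\bD^r_{P'}\to\iota_*C_0$, and $s$ factors through its zero section.
Its space of relative derivations into $N[i]$ is $\Omega^\infty(J^r\otimes N[i])$, where $J$ is the fiber of $\cO(P)\to\cO(U)$.
As $J$ is connective, this is a chart.

\step{Step 2. Attaching cells.}
We construct closed immersions $C\to C_j\to C_{j-1}$ such that $\cO(C_j)\to\cO(C)$ has $j$-connective fiber.
Given $C_j$, choose $r_j$ generators of $\pi_j$ of this fiber.
They define a map $C_j\to\bbV(\cO_U^{r_j}[-j])$ with a nullhomotopy on $C$, and we let $C_{j+1}$ be its zero locus.
On algebras, this attaches $(j+1)$-cells killing the generators, so the new fiber is $(j+1)$-connective.
Now $\iota_*C_{j+1}$ is the zero locus of a map $\iota_*C_j\to\bbV(\cO(U)^{r_j}[-j])$.
By Lemma \ref{lem:zero} and induction, each $\iota_*C_j$ has a chart $V_j$ at the image of $s$.

\step{Step 3. Truncation.}
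Let $\cO(U)$ have tor-amplitude $\le e'$ over $\cO(P)$, and take $j>q+e'$.
If $R$ is $q$-truncated, then $R\times_PU$ is $(j-1)$-truncated.
So $\iota_*C\to\iota_*C_j$ is an equivalence on $q$-truncated derived affinoids.
Therefore $V\coloneqq\mathrm t_{\le q}V_j$ maps to $\iota_*C$, this map is $q$-smooth, and $s$ factors through it.
\end{proof}

\section{Banach models}\label{sec:models}

We now cover $F$, near a given point, by the zero locus of a map between Banach modules.
In this section $S=\Sp A$ is an affinoid, $T=\Sp\bar A$ is the closed subspace defined by an ideal $I$, and $\sigma\in F(T)$.
To \emph{shrink $S$} means to replace it by a tube around $T$.

Let $\Delta_m$ be the category of increasing injections between $[0],\dots,[m]$.
A \emph{diagram} is a contravariant functor from $\Delta_m$ to stacks over $S$.
Its $i$-th matching object $\partial_iG$ is the limit of the $G_j$ over the proper faces $[j]\to[i]$.
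Extending a diagram from degrees $<i$ to degree $i$ amounts to choosing a stack over $\partial_iG$.
For a morphism of diagrams $G\to P$, let $\Sec_P(G)$ be the stack $R\mapsto\Map_P(P\times_SR,G)$.

\begin{lem}\label{lem:reedy}
Let $V\to G\to P$ be morphisms of diagrams, and $p_i\colon P_i\to S$ the projections.
Then $\Sec_P(V)\to\Sec_P(G)$ is a composite of pullbacks of the morphisms
\[ p_{i*}V_i\longrightarrow p_{i*}(G_i\times_{\partial_iG}\partial_iV),\qquad 0\le i\le m. \]
\end{lem}

\begin{proof}
Consider the stack of sections of $G$ equipped with a lift to $V$ in degrees $<i$.
Such a datum determines a section of $G_i\times_{\partial_iG}\partial_iV$ over $P_i$.
Extending the lift to degree $i$ is the same as lifting that section to $V_i$.
\end{proof}

\begin{prop}\label{prop:model}
Let $q\ge1$ be an integer.
After shrinking $S$, there exist $m$, a morphism $V\to P$ of diagrams of derived affinoids, and a $T$-point $s$ of $M\coloneqq\Sec_P(V)$, with the following properties:
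\begin{enumerate}
\item Each $P_i$ is a polydisk over $S$, and the face maps of $P$ are coordinate projections.
\item After restriction to $q$-truncated derived affinoids, there is a $q$-smooth morphism $M\to F$ over $S$ that sends $s$ to $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $m\coloneqq n+e+q+2$.

\step{Step 1. Resolving $X$ and $Z$.}
We construct diagrams of derived affinoids $U\to X$ and $C\to Z_U\coloneqq Z\times_XU$, and a lift $U\times_ST\to C$ of $\sigma$, such that:
\begin{itemize}
\item $U_i\to X\times_{\partial_iX}\partial_iU$ is a smooth covering, where $X$ is regarded as a constant diagram;
\item $C_i\to Z_i'\coloneqq (Z_U)_i\times_{\partial_iZ_U}\partial_iC$ is smooth.
\end{itemize}
Suppose that they are given in degrees $<i$.
The stack $X\times_{\partial_iX}\partial_iU$ is strongly quasi-compact and smooth over $X$.
Choose a smooth covering of it by a derived affinoid $U_i$.
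Then $Z'_i$ is a derived analytic stack, and the previous data give a map $U_i\times_ST\to Z'_i$.
Over an \'etale covering of $U_i\times_ST$, this map lifts to a derived affinoid $C_i$ smooth over $Z'_i$.
By Lemma \ref{lem:tube}, after shrinking $S$, the covering comes from an \'etale covering of $U_i$.
Replacing $U_i$ by the latter, and $C_i$ by its pullback, completes the induction.

Continue $U$ in degrees $>m$, without shrinking, to a semisimplicial smooth hypercovering of $X$ by derived affinoids.
By hyperdescent (cf.\ \cite[\S A.5]{SAG}), $F(R)$ is the limit of the spaces $\Map_X(U_i\times_SR,Z)$.
If $R$ is $q$-truncated, these are $(m-1)$-truncated by Lemma \ref{lem:tor}, so the limit can be computed over $\Delta_m$.
Thus $F\to\Sec_U(Z_U)$ is an equivalence on $q$-truncated derived affinoids.

The Weil restriction of $C_i\to Z_i'$ along $U_i\to S$ is $\infty$-smooth.
Indeed, its spaces of relative derivations are of the form $\Map(L,N'[j])$ on a derived affinoid, with $L$ perfect of tor-amplitude $\le0$, $N'$ connective and $j\ge1$.
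By Lemma \ref{lem:reedy}, $\Sec_U(C)\to\Sec_U(Z_U)$ is $\infty$-smooth.

\step{Step 2. Embedding into polydisks.}
Choose closed immersions $U_i\to\bD^{n_i}_S$, and define inductively $P_i\coloneqq\partial_iP\times_S\bD^{n_i}_S$.
Then $P_i$ is a product of polydisks indexed by the faces of $[i]$, so (1) holds.
We obtain a morphism $\iota\colon U\to P$ consisting of closed immersions.
By Lemma \ref{lem:tor}, $\cO(U_i)$ is perfect over $\cO(P_i)$.

Let $G\coloneqq\iota_*C$, where $\iota_*$ is the right adjoint of pullback along $\iota$ in the $\infty$-topos of diagrams.
Then $\Sec_P(G)\simeq\Sec_U(C)$, and we have a section $P\times_ST\to G$.
We construct $V\to G$, with a lift of this section, such that each $V_i\to G_i\times_{\partial_iG}\partial_iV$ is $q$-smooth.

Suppose that $V$ is given in degrees $<i$.
Define derived affinoids
\[ P'\coloneqq P_i\times_{\partial_iP}\partial_iV,\qquad U'\coloneqq P'\times_{P_i}U_i,\qquad C'\coloneqq U'\times_{U_i\times_{\partial_iU}\partial_iC}C_i, \]
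using the morphism $V\times_PU\to C$ in degrees $<i$.
Let $\iota'\colon U'\to P'$ be the projection.
We claim that
\[ G_i\times_{\partial_iG}\partial_iV\simeq\iota'_*C'. \]
Indeed, an $R$-point of the left side is a map $R\to P'$, together with an extension of the induced $U$-morphism $(\partial\Delta^i\times R)\times_PU\to C$ to $(\Delta^i\times R)\times_PU$.
Here $\Delta^i$ is the semisimplicial simplex, so the two diagrams differ only in degree $i$, where they are $\emptyset$ and $R\times_{P_i}U_i$.
Hence such an extension is a $U'$-morphism $R\times_{P'}U'\to C'$, as claimed.

The affinoid $P_0\coloneqq P_i\times_ST$ maps to $\iota'_*C'$.
The map $P_0\to P'$ is a closed immersion, because $P_0\to P_i$ is one.
So Proposition \ref{prop:closed} provides $V_i$ and the lift.

For an affinoid $R$ over $S$, the space $P_i\times_SR$ is an affinoid flat over $R$.
Hence $p_{i*}$ preserves $q$-smoothness.
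By Lemma \ref{lem:reedy}, $M\to\Sec_P(G)$ is $q$-smooth.
Together with Step 1, this proves (2).
\end{proof}

The stack $M$ is a finite limit of Weil restrictions, so it is infinitesimally cartesian.
Let us describe its values on affinoids by equations.
A \emph{free Banach module} over an affinoid algebra $A$ is a module $c_0(J,A)$ of null families indexed by a countable set $J$.
For example, $\cO(P_i)$ is a free Banach $A$-module.

Write $\pi_0\cO(V_i)=\cO(P_i)\langle w^i\rangle/(\varphi^i)$, where $w^i$ is a tuple of $r_i$ variables and $\varphi^i$ is a finite tuple of series.
The coordinates of $s$ lift to $\cO(P_i)$, and after shrinking $S$ the lifts are power-bounded.
After a translation, we may therefore assume that $s$ is given by $w^i=0$.
For each $\theta\colon[i]\to[j]$, choose series $\psi_\theta$ such that $\theta^*w^i=\psi_\theta(w^j)$ on $\trunc V_j$.
Put $E^0\coloneqq\bigoplus_i\cO(P_i)^{r_i}$, and define
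\[ \Phi(z)\coloneqq\big(\varphi^i(z^i),\ \theta^*z^i-\psi_\theta(z^j)\big)_{i,\theta}\in E^1, \]
where $E^1$ is the corresponding finite sum of copies of the $\cO(P_j)$.
For an affinoid $R$ over $S$, the $P_i\times_SR$ are underived, so
\[ M(R)=\{z\in E^0\hot_A\cO(R)\ :\ z\text{ has power-bounded components and }\Phi(z)=0\}. \]
We have $\Phi(z)=\sum_{j\ge0}\Phi_j(z,\dots,z)$, where the $\Phi_j$ are $A$-multilinear maps with uniformly bounded norms, and $\Phi_0\in IE^1$.
Denote reduction modulo $I$ by a bar, and put
\[ d\coloneqq\bar\Phi_1\colon\bar E^0\longrightarrow\bar E^1. \]
Then $\Der_{M/S}(T,N)=\ker(d\otimes N)$ for every finite $\bar A$-module $N$.

\begin{lem}\label{lem:split}
Assume that $\bar A$ is a domain and a quotient of a Tate algebra in $\nu$ variables, and that $q\ge\nu+2$.
Then there exist a nonzero $a\in\bar A$ and a bounded $\bar A$-linear map $h\colon\bar E^1\to\bar E^0$ such that $dhd=a\,d$.
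\end{lem}

\begin{proof}
The noetherian rings $B^i\coloneqq\cO(P_i\times_ST)$ form a functor $\cB$ on $\Delta_m$.
Consider the abelian category of $\cB$-modules.
It has projective generators $Q^{(i)}$ corepresenting the evaluations, namely $(Q^{(i)})^j=\bigoplus_{[i]\to[j]}B^j$.
The complexes $s^*\bbL_{V_i/P_i}$ form a connective object $\bbL$ of its derived $\infty$-category, with termwise finite homotopy groups.
We have
\[ \Der_{M/S}(T,\bar A[l])\simeq\Map_\cB(\bbL,\cB[l]),\qquad l\ge 0, \]
since both sides are the limit, over the arrows $[i]\to[j]$, of $\Map_{B^i}(s^*\bbL_{V_i/P_i},B^j[l])$.

The $\cB$-module $\pi_0\bbL$ has a presentation $Q_1\to Q_0$ by finite sums of the $Q^{(i)}$.
The generators are the differentials of the $w^i$, and the relations are the differentials of the components of $\Phi$.
Applying $\Hom(-,\cB)$ to this presentation gives $d$.
Add to $Q_1$ a summand with zero differential that surjects onto $\pi_1\bbL$, and continue attaching cells.
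We obtain a complex $Q_\bullet\simeq\bbL$ of finite sums of the $Q^{(i)}$.

Now $\Hom(Q_\bullet,\cB)$ is a complex of free Banach $\bar A$-modules whose first differential is $(d,0)$.
Its differentials are bounded, being sums of maps of the form $b\mapsto c\cdot\theta^*b$.
By \eqref{eq:compare} and \eqref{eq:der}, its $l$-th cohomology embeds into $H^l\bbT_\sigma(\bar A)$ for $1\le l\le\nu+2$, so it is finitely generated by (Fin).
We conclude by Proposition \ref{prop:generic}.
\end{proof}

\section{Construction of charts}\label{sec:charts}

In this section, we cut the Banach model down to finite dimension.

\begin{prop}\label{prop:chart}
Let $S$ be an affinoid, $T$ an integral affinoid over $S$, and $\sigma\in F(T)$.
There is a nonzero $a\in\cO(T)$ with the following property.
For every $\epsilon\in|k^\times|$, the restriction of $\sigma$ to $\{|a|\ge\epsilon\}$ factors through a $1$-smooth morphism $W\to F$ from an affinoid.
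\end{prop}

\begin{proof}
We are free to replace $S$ by an affinoid smooth over it, through which $T\to S$ factors.
Using a polydisk over $S$, we may thus assume that $T$ is closed in $S$.
Take a Banach model $M$ as in Section \ref{sec:models}, with $q$ as in Lemma \ref{lem:split}.
Choose $a$ as in that lemma, and such that moreover the finite module $H\coloneqq H^0\bbT_\sigma(\bar A)$ becomes projective after inverting $a$.
By Proposition \ref{prop:cotangent}, the formation of $H$ commutes with flat base change of affinoids.
Lift $a$ to $A$, and replace $S$ and $T$ by their domains $\{|a|\ge\epsilon\}$.
Then $H$ is projective, and after rescaling $h$ we have $dhd=d$.

\step{Step 1. The gauge directions.}
By \eqref{eq:compare}, the morphism $M\to F$ induces a surjection $\tau\colon\ker d\to H$.
We claim that $\tau$ is bounded.
Let $(u_j)$ be a null sequence in $\ker d$, and let $T'\coloneqq\Sp\bar A\langle t\rangle$.
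Then $\sum u_jt^j$ is an element of $\Der_{M/S}(T',\cO(T'))$.
Its image in $\pi_0\Der_{F/S}(T',\cO(T'))=H\otimes\bar A\langle t\rangle$ is a series whose coefficients tend to zero.
Reducing modulo the powers of $t$ shows that these coefficients are the $\tau(u_j)$.
This proves the claim.

Let $\mu$ be a section of $\tau$.
The operator $1-hd$ is a projector onto $\ker d$, so
\[ \bar\gamma\coloneqq(1-\mu\tau)(1-hd) \]
is a bounded projector onto $\ker\tau$.
Moreover, $1-\bar\gamma-hd$ factors through $H$.
Put $\bar E'\coloneqq\ker\bar\gamma$.
Replacing $h$ by $(1-\bar\gamma)h$, we obtain bounded maps
\begin{equation}\label{eq:leftinverse}
h\colon\bar E^1\to\bar E',\quad \lambda\colon\bar E'\to\bar A^r,\quad v\colon\bar A^r\to\bar E'\qquad\text{with}\qquad hd+v\lambda=\mathrm{id}_{\bar E'}.
\end{equation}

\step{Step 2. Lifting to $S$.}
Let $g_1,\dots,g_s$ generate $I$.
A bounded map between direct summands of free Banach $A$-modules that vanishes modulo $I$ is of the form $\sum g_ju_j$ with $u_j$ bounded.
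So on the tube $\{|g_j|\le|\varpi|\}$, equipped with the residue norm, it has norm $O(|\varpi|)$.
The norms of all other linear or multilinear maps do not increase under this base change.

Lift $\bar\gamma$ to an operator $\gamma$ on $E^0$.
After shrinking $S$, the operator $\gamma^2-\gamma$ is as small as we wish, and iterating $\gamma\mapsto3\gamma^2-2\gamma^3$ converges to a projector that lifts $\bar\gamma$.
We call it $\gamma$ again, and put $E'\coloneqq\ker\gamma$.
Lift $h,\lambda,v$ to maps $E^1\to E'$, $E'\to A^r$, $A^r\to E'$, and put
\[ \Psi(z)\coloneqq h\Phi(z)+v\lambda z,\qquad z\in E'. \]
By \eqref{eq:leftinverse}, the constant and linear terms of $\Psi(z)-z$ vanish modulo $I$.

\step{Step 3. Definition of $W$.}
Let $D\coloneqq\{|g_j|\le|\varpi|,\ |y_l|\le|\varpi|\}\subset\bA^r_S$, where $y=(y_1,\dots,y_r)$ are the coordinates.
Consider the map
\[ z\longmapsto vy-(\Psi(z)-z) \]
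on $E'\hot\cO(D)$.
Its constant term and its linear term have norm $O(|\varpi|)$, and its higher terms are bounded independently of $\varpi$.
So for a suitable constant $c$ and for $\varpi$ small, it is a contraction of the ball of radius $c|\varpi|<1$.
Its fixed point $\zeta$ satisfies $\Psi(\zeta)=vy$.
The iteration starting from $0$ shows that $\zeta$ vanishes on $T=T\times\{0\}\subset D$.

Let $W\subset D$ be the closed subspace defined by the coordinates of $\Phi(\zeta)$ and of $\lambda\zeta-y$.
Then $T\subset W$, and $\zeta$ defines a morphism $W\to M$ extending $s$.
So we get $\xi\colon W\to F$ extending $\sigma$.

\step{Step 4. Smoothness.}
Let $N$ be the residue field of a classical point of $T$.
We claim that $\Ext^1(\bbL_{W/F},N)=0$.
A class in this group gives a square-zero extension $W\subset W'$ by $N$, together with an extension $\xi'\colon W'\to F$ of $\xi$.
It vanishes if there is a retraction $W'\to W$ over $F$.

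Since $M\to F$ is $1$-smooth, $\xi'$ lifts to a point $z\in M(W')$ extending $\zeta|_W$.
The extensions of $\zeta|_W$ form a torsor under $\ker(d\otimes N)$, acting by addition.
The extensions of $\xi$, up to isomorphism, form a torsor under $H^0\bbT_\sigma(N)$, and the two actions are compatible.
As $\gamma\zeta=0$, the element $\gamma z$ lies in $(\ker\tau)\otimes N$.
By naturality in $N$, this submodule of $\ker(d\otimes N)$ maps to zero in $H^0\bbT_\sigma(N)$.
So we may replace $z$ by $z-\gamma z$, and assume that $z\in E'\hot\cO(W')$.

The functions $\lambda z$ on $W'$ extend the functions $y$ on $W$.
They define an $S$-morphism $\rho\colon W'\to D$ extending the inclusion of $W$.
As $\Phi(z)=0$, we have
\[ \Psi(\rho^*\zeta)=v\lambda z=\Psi(z). \]
The difference $u\coloneqq\rho^*\zeta-z$ lies in $\bar E'\otimes N$, so $\Psi(z+u)=\Psi(z)+u$ by \eqref{eq:leftinverse}.
Hence $\rho^*\zeta=z$.
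It follows that $\rho$ factors through $W$, and it is the required retraction.

By the claim, the Zariski closed set of points $x\in W$ with $\pi_1(\bbL_{W/F}\otimes\kappa(x))\ne0$ is disjoint from $T$.
Replace $W$ by a tube around $T$ avoiding this set.
Then $\bbL_{W/F}$ is represented by a bounded below complex of finite free modules that is exact in degree $1$ at every point, hence split exact in degree $1$.
Therefore $W\to F$ is $1$-smooth.
\end{proof}

\section{Derived mapping stacks}\label{sec:main}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $f\colon X\to S$ and $Z\to X$ be morphisms of derived $k$-analytic stacks, with $f$ strongly quasi-compact and of finite tor-amplitude.
Then $f_*Z$ is a derived $k$-analytic stack if and only if \textup{(Fin)} holds.
\end{thm}

\begin{proof}
Put $F\coloneqq f_*Z$.
If $F$ is a derived analytic stack, then by \eqref{eq:der} the modules in (Fin) are the $\Ext^i_T(\bbL_{F/S}|_T,\cO_T)$, which are finitely generated.

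Conversely, assume (Fin).
Let $Z\to X$ be $n$-representable, and let $f$ have tor-amplitude $\le e$.
It suffices to treat the case where $S$ is a derived affinoid, provided that we bound the geometric level of $F$ in terms of $n$ and $e$.
By Section \ref{sec:cotangent} and Theorem \ref{thm:rep}, we only have to consider $\trunc F$.
As $\trunc F$ is unchanged by pullback to $\trunc S$, we may assume that $S$ is an affinoid.

By descent along a hypercovering of $X$ and Lemma \ref{lem:tor}, the morphism $\trunc F\to S$ is $(n+e+1)$-truncated.
We prove by induction on $\ell\ge-2$, for all $(S,X,Z)$ at once, that if $\trunc F\to S$ is $\ell$-truncated, then $\trunc F$ is $(\ell+1)$-geometric.
For $\ell=-2$ we have $\trunc F\simeq S$.
Let $\ell\ge-1$.

\step{Step 1. The diagonal.}
Let $R$ be an affinoid with a map to $F\times_SF$.
The pullback of the relative diagonal of $F$ is the Weil restriction along $X_R\to R$ of
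\[ Z'\coloneqq X_R\times_{Z\times_XZ}Z. \]
The complex $\bbL_{Z'/X_R}$ is a pullback of $\bbL_{Z/X}[1]$, so (Fin) holds for $Z'$.
By induction, and since the diagonal of $S$ is a closed immersion, the diagonal of $\trunc F$ is $\ell$-representable.
In particular, every morphism $W\to\trunc F$ from an affinoid is $\ell$-representable.
If $W\to F$ is $1$-smooth, then $W\to\trunc F$ has the infinitesimal lifting property, so it is smooth.

\step{Step 2. Spreading out to tubes.}
Let $F'\subset\trunc F$ be the union of the images of all smooth morphisms from affinoids.
Fix an affinoid $T$ and $\sigma\in F(T)$.
Call a subspace of $T$ \emph{covered} if the restriction of $\sigma$ to it factors through $F'$.
We claim that if a closed subspace $T_0\subset T$ is covered, then so is a tube around $T_0$.

Indeed, $T_0$ has a finite \'etale-topology covering by affinoids $T_0'$ with the following property.
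The map $T_0'\to T$ lifts to an affinoid $W'$ that is \'etale over some $\bA^r_T$, and on which $\sigma$ factors through $F'$.
We find $W'$ in an atlas of the stack $W\times_{\trunc F}T$, for a suitable smooth $W\to\trunc F$; this stack is smooth over $T$.
By Lemma \ref{lem:tube}, $T_0'$ extends to an affinoid $T'$ \'etale over $T$.
Extend the $r$ coordinate functions from $T'_0$ to $T'$.
Then $T'\times_{\bA^r_T}W'$ is \'etale over $T$, its image contains that of $T_0'$, and on it $\sigma$ factors through $F'$.
The union of these images is open and contains $T_0$, so it contains a tube.

\step{Step 3. Noetherian induction.}
We show that $T$ is covered.
We may assume that $T$ is nonempty and that all its proper closed subspaces are covered.
If $T$ is not integral, its reduced irreducible components are proper closed subspaces, and Step 2 shows that $T$ is covered.
If $T$ is integral, take $a$ as in Proposition \ref{prop:chart}.
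The closed subspace $\{a=0\}$ is covered, hence so is $\{|a|\le\epsilon\}$ for some $\epsilon$.
The domain $\{|a|\ge\epsilon\}$ is covered by Proposition \ref{prop:chart} and Step 1.
So $T$ is covered.

Therefore $F'=\trunc F$, which means that $\trunc F$ has a smooth atlas.
\end{proof}

\begin{cor}\label{cor:proper}
Let $f\colon X\to S$ be a proper morphism of derived $k$-analytic stacks of finite tor-amplitude.
Then $f_*Z$ and $\bfMap_S(X,Y)$ are derived $k$-analytic stacks for all derived $k$-analytic stacks $Z$ over $X$ and $Y$ over $S$.
\end{cor}

\begin{proof}
A proper morphism is quasi-compact with proper diagonal (cf.\ \cite[Definition 4.8]{PYGAGA}), so it is strongly quasi-compact.
For $T$ and $\sigma$ as in (Fin), the sheaf $\cO_{X_T}$ is truncated and $\sigma^*\bbL_{Z/X}$ is almost perfect.
So the internal Hom from the latter to the former is truncated and has coherent homotopy sheaves.
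By \cite[Theorem 5.20]{PYGAGA}, each cohomology group of a coherent sheaf on the proper stack $\trunc(X_T)$ is a finite $\cO(T)$-module.
The hypercohomology spectral sequence now gives (Fin).
\end{proof}

\begin{cor}\label{cor:picard}
Let $X$ be a quasi-compact quasi-separated rigid $k$-analytic space.
Then $\bfMap(X,\mathrm B\mathbb G_m)$ is a derived $k$-analytic stack if and only if all the $H^i(X,\cO_X)$ are finite-dimensional.
\end{cor}

\begin{proof}
We have $\bbL_{\mathrm B\mathbb G_m}\simeq\cO[-1]$, so (Fin) says that the $H^i(X_T,\cO)$ are finite over $\cO(T)$.
The case $T=\Sp k$ gives necessity.
Conversely, a hypercovering by affinoids gives a complex $C^\bullet$ of Banach spaces of countable type such that $C^\bullet\hot\cO(T)$ computes $H^*(X_T,\cO)$.
If the cohomology of $C^\bullet$ is finite-dimensional, its differentials have closed images, and closed subspaces of such spaces are complemented.
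So $H^i(X_T,\cO)\simeq H^i(X,\cO_X)\otimes\cO(T)$.
\end{proof}

\begin{eg}\label{eg:circle}
Let $k=\mathbb C(\!(t)\!)$.
Let $\mathcal L$ be a line bundle of degree $0$ on an elliptic curve $\mathcal E$ over $k^\circ$, whose reduction is not torsion.
Let $X$ be the generic fiber of the $t$-adic completion of the associated $\mathbb G_m$-torsor.
It is a smooth quasi-compact surface, which is not proper because it is fibered in circles $\{|z|=1\}$.
For $j\neq0$, the perfect complex $\mathrm R\Gamma(\mathcal E,\mathcal L^j)$ has zero reduction, so it vanishes.
Hence $H^*(X,\cO_X)\simeq H^*(\mathcal E_k,\cO)$, and the derived Picard stack of $X$ is a derived analytic stack.
\end{eg}

\section{Necessity of the hypotheses}\label{sec:converse}

Here we prove Theorem \ref{intro:converse}, and show that both assumptions of Theorem \ref{intro:main} are needed.

\begin{thm}\label{thm:converse}
Let $S$ be a derived affinoid, and $f\colon X\to S$ a quasi-compact separated morphism of derived $k$-analytic spaces.
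The following are equivalent:
\begin{enumerate}
\item $f$ is proper and has finite tor-amplitude.
\item $\bfMap_S(X,Y)$ is a derived analytic stack for every derived analytic stack $Y$ over $S$.
\item The same holds for every quasi-compact separated derived analytic space $Y$ over $S$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{cor:proper}, it remains to deduce (1) from (3).

\step{Step 1. A family of targets.}
Let $U\subset X$ be a derived affinoid domain, $D$ a polydisk of dimension $r$ over $S$, and $U\to D\leftarrow T$ two $S$-morphisms, where $T$ is an affinoid.
Then $\Gamma\coloneqq U\times_DT$ is the derived zero locus of $r$ functions on $U\times_ST$.
Suppose that $\Gamma$ is closed in $X_T$.
We claim that $\pi_0\cO(\Gamma)$ is finite over $\cO(T)$, and that $\cO(\Gamma)$ has finite tor-amplitude over $\cO(T)$.

The Koszul complex $\cK\coloneqq\cO_\Gamma$ extends by zero to a perfect complex on $X_T$, and $\cK^\vee\simeq\cK[-r]$.
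Put $Y\coloneqq X_T[\cK]$.
The canonical section $\sigma\colon X_T\to Y$ is a $T$-point of $F\coloneqq\bfMap_S(X,Y)$, and
\[ \sigma^*\bbL_{Y/S}\simeq\bbL_{X_T/S}\oplus\sigma^*\bbL_{Y/X_T}. \]
The second summand contains $\cK$ as a direct summand.
Indeed, forming the split square-zero extension and then the augmentation ideal is the identity on modules.
So $(\cO(\Gamma)\otimes_{\cO(T)}N)[-r]$ is a direct summand of $\bbT_\sigma(N)\simeq\RHom(\bbL_{F/S}|_T,N)$ for every finite $\cO(T)$-module $N$.
As $\bbL_{F/S}|_T$ is almost perfect by (3), the claim follows.

\step{Step 2. Tor-amplitude.}
Let $U\subset X$ be a derived affinoid domain and $U\to D$ a closed immersion.
Take $T\coloneqq\trunc U$.
Then $\Gamma$ is supported on the graph of $T\to X$, which is closed since $f$ is separated.
By Step 1, the fibers of $\cO(U)$ at the classical points of $D$ are uniformly truncated.
So $\cO(U)$ is perfect over $\cO(D)$, and $U\to S$ has finite tor-amplitude.
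Finitely many such $U$ cover $X$.

\step{Step 3. Properness.}
In this step, we replace all spaces by the adic spaces associated to their truncations.
Properness in the sense of Kiehl is equivalent to the valuative criterion (cf.\ \cite[\S 1.3]{Hub}, \cite[Corollaries 4.4 and 4.5]{Tem}).
Suppose that $f$ is not proper.
Then there are a rank one point $x\in X$ with completed residue field $K$, and a valuation ring $K^+\subset K^\circ$ of $K$, such that $\Spa(K,K^\circ)\to S$ extends to $\Spa(K,K^+)$, while $\Spa(K,K^\circ)\to X$ does not.

Consider the valuation rings $K^+\subset K'\subset K^\circ$ for which the map to $X$ extends to $\Spa(K,K')$.
The extensions are unique by separatedness, so their centers form a chain under specialization.
Hence one member $U$ of a finite affinoid covering of $X$ contains all these centers.
Choose a closed immersion $U\to\bD^r_S$, and let $D\supset\bD^r_S$ be a polydisk of larger radius.
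Since $K^{\circ\circ}\subset K^+$, the map $\Spa(K,K^\circ)\to D$ extends to $\Spa(K,K^+)$.
Let $p\in D$ be its center.
Then $p\notin U$, and $p$ is a specialization of $x$ in $D$.

Let $\Gamma_D\subset X\times_SD$ be the graph of $U\to D$.
It is closed in $U\times_SD$, so $\Sigma\coloneqq\overline{\Gamma_D}\setminus\Gamma_D$ is closed in $X\times_SD$.
We claim that no point $c\in\Sigma$ maps to a generization of $p$.
Otherwise, $c$ is a specialization of a rank one point of $\Gamma_D$, which must be the point over $x$, because $\Gamma_D\to D$ is injective.
The completed residue field of this point is $K$, and so is that of its image in $D$.
Thus $c$ is the center of a valuation ring $K'$ with $K^+\subset K'\subset K^\circ$.
By the choice of $U$, we get $c\in U\times_SD$, hence $c\in\Gamma_D$, which is absurd.

The image of $\Sigma$ in $D$ is pro-constructible and contains no generization of $p$.
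By compactness, it misses an affinoid neighborhood $T$ of $p$.
Then $\Gamma=U\times_DT$ is closed in $X_T$, so it is finite over $T$ by Step 1.
But its image in $T$ contains $x$ and not $p$, so it is not closed.
This is a contradiction.
\end{proof}

\begin{prop}\label{prop:counter}
Over $S=\bD^1_k$, there are pairs $(f\colon X\to S,\ Z\to X)$ that satisfy \textup{(Fin)} and for which $f_*Z$ is not a derived analytic stack, of each of the following kinds:
\begin{enumerate}
\item $f$ is flat, but not quasi-compact.
\item $f$ is a finite morphism of derived affinoids, of infinite tor-amplitude.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t$ be the coordinate, and $(a_j)_{j\ge2}$ a sequence in $k^\circ\setminus\{0\}$ tending to $0$.
Let $G\subset S$ be the intersection of the open substacks $S\setminus\{a_j\}$.
The morphism $G\to S$ has zero cotangent complex.
If $G$ had a smooth atlas, the atlas would be smooth over $S$, so its image would be an open set containing $0$ and no $a_j$.
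This is impossible.
We realize $G$ as a Weil restriction in two ways.

For (1), take $X\coloneqq\coprod_jS$ and $Z\coloneqq\coprod_j(S\setminus\{a_j\})$.

For (2), take $X\coloneqq S\big[\bigoplus_{j\ge2}\cO_S[j]\big]$ and $L_j\coloneqq\operatorname{cofib}(t-a_j\colon\cO_X\to\cO_X)[-j]$.
The generator of the summand $\cO_S[j]$ defines a section of $\bbV(L_j)$.
Let $Z_j\to X$ be its zero locus.
Then $\trunc Z_j=\trunc X$, and $\bbL_{Z_j/X}\simeq L_j^\vee[1]|_{Z_j}$ is $j$-connective.
So the product $Z$ of the $Z_j$ over $X$ is a derived affinoid by Theorem \ref{thm:rep}.
Over $X_R$, the section of $\bbV(L_j)$ is nullhomotopic if and only if $t-a_j$ is invertible on $R$, and in this case $L_j|_{X_R}\simeq0$.
Hence $f_*Z\simeq G$.

In both cases $\sigma^*\bbL_{Z/X}\simeq0$ for every $\sigma$, so (Fin) holds.
\end{proof}

\section{Appendix: generic splitting of Banach complexes}

The Jacobian ideal of an affine algebra annihilates Ext groups of high degree (see for instance \cite{IT}).
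We prove a version of this fact for Banach modules, and deduce the splitting used in Lemma \ref{lem:split}.
The appendix is independent of the previous sections.

All Banach modules are of countable type, and all maps are bounded.
By the open mapping theorem, a map from a free Banach module lifts along any map whose image contains its image.
Every Banach module is a quotient of a free one, so free resolutions define Ext groups with the usual properties.

In positive characteristic, we need derivations that are not $k$-linear.
The following lemma is a variant of Kiehl's construction of topological $p$-bases \cite{Kie}.

\begin{lem}\label{lem:derivation}
Let $k$ have characteristic $p$.
Let $k^p\subset L\subset k'\subset k$ be subfields such that $L$ is finite over $k^p$, and $k'$ is the closure of a countably generated extension of $k^p$.
Then every derivation $\delta\colon L\to k$ extends to a bounded derivation $k'\to k$.
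\end{lem}

\begin{proof}
As $L$ is finite-dimensional over the complete field $k^p$, it is complete and $\delta$ is bounded.
Let $b\in k\setminus L$ and $0<t<1$.
After translating $b$ by an element of $L$, we have $|b-c|\ge t|b|$ for all $c\in L$.
Let $\beta$ be algebraic of degree $j<p$ over $L$.
Since $b$ is purely inseparable over $L$, it has the same distance to all conjugates of $\beta$.
So
\[ |b-\beta|\ge|b-\operatorname{Tr}(\beta)/j|\ge t|b|, \]
and hence $|b-\beta|\ge t\max(|b|,|\beta|)$.
Factoring polynomials of degree $<p$ into linear factors, we get
\[ \Big|\sum_{i<p}c_ib^i\Big|\ge t^{p-1}\max_i|c_i||b|^i,\qquad c_i\in L. \]
Therefore the extension of $\delta$ to $L(b)$ with $\delta b=0$ has norm at most $t^{1-p}\|\delta\|$.
Repeat this countably many times, with factors $t$ whose product is positive, and extend by continuity.
\end{proof}

Let $\Lambda\coloneqq k\langle x_1,\dots,x_\nu\rangle$, and let $A=\Lambda/\fp$ with $\fp$ a prime ideal of height $r$.

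\begin{lem}\label{lem:ext}
For every Banach $A$-module $Q$, there is a nonzero element of $A$ that annihilates $\Ext^i_A(Q,-)$ for all $i>\nu$.
\end{lem}

\begin{proof}
\step{Step 1. A resolution over $\Lambda$.}
As a Banach space, $Q$ is isomorphic to some $c_0(J,k)$, so $\Lambda\hot_kQ$ is a free Banach $\Lambda$-module.
The Koszul complex $(P,d)$ of the operators $x_i\otimes1-1\otimes x_i$ on it is a free resolution of $Q$ over $\Lambda$ of length $\nu$.
Indeed, since the $x_i$ are power-bounded on $Q$, a translation transforms these operators into the $x_i\otimes1$.

Put $\bar P\coloneqq P/\fp P$.
Free Banach modules are flat, so $H_i(\bar P)=\Tor_i^\Lambda(A,Q)$.
The $r$-th syzygy of $A$ is projective at $\fp$.
So there is $b\in\Lambda\setminus\fp$ that annihilates $H_i(\bar P)$ for all $i>r$.

\step{Step 2. A Jacobian.}
The regular locus of $A$ is open and nonempty (cf.\ \cite{Kie}).
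Choose a maximal ideal $\fm\supset\fp$ at which $A$ is regular, and $g_1,\dots,g_r\in\fp$ that are linearly independent in $\fm/\fm^2$.
By \cite[\S 7.1.1]{BGR}, $\fm$ is generated by polynomials $u_1,\dots,u_\nu$.
Write $g_j=\sum_lc_{jl}u_l$.
As $g_j$ annihilates $Q$, there are homotopies $s_j$ on $P$ with $ds_j+s_jd=g_j$.

The field $\Lambda/\fm$ is separable over the prime field.
So there are derivations $\delta_1,\dots,\delta_\nu$ of $k[x]$ with $\det(\delta_iu_l)\notin\fm$, each of which is either a partial derivative or induced by a derivation of $k$.
In characteristic $0$, partial derivatives suffice, and we put $k'\coloneqq k$.
In characteristic $p$, let $L$ be generated over $k^p$ by the coefficients of the $u_l$.
Let $k'$ be the closed subfield generated by $L$ and by the countably many coefficients of the $c_{jl}$ and of the matrix entries of $d$ and the $s_j$.
By Lemma \ref{lem:derivation}, we can replace the $\delta_i$ by bounded derivations $k'\langle x\rangle\to\Lambda$ without changing the $\delta_iu_l$.
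The matrix $(\delta_ig_j)$ has rank $r$ modulo $\fm$.
After renumbering, we thus have
\[ \Delta\coloneqq\det(\delta_ig_j)_{1\le i,j\le r}\notin\fp. \]

\step{Step 3. Factoring through $\bar P$.}
Let $\alpha_i\coloneqq\delta_i(d)$, where $\delta_i$ is applied to the matrix entries.
Differentiating $d^2=0$ and $ds_j+s_jd=g_j$ gives
\[ \alpha_id+d\alpha_i=0,\qquad \alpha_is_j+s_j\alpha_i+d\,\delta_i(s_j)+\delta_i(s_j)\,d=\delta_ig_j. \]
So $\alpha_i$ and $s_j$ induce chain maps of $\bar P$ of degrees $-1$ and $1$, and $\alpha_is_j+s_j\alpha_i=\delta_ig_j$ on homology.
The $\alpha_i$ vanish on $H_0(\bar P)=Q$.
Moving them to the right, we find that $\alpha_r\cdots\alpha_1s_1\cdots s_r$ acts on $Q$ as $\pm\Delta$.

Extend the presentation $\bar P_1\to\bar P_0$ of $Q$ to a free resolution $P'$ over $A$.
The map $s_1\cdots s_r$ defines a chain map $P'\to\bar P$ of degree $r$ on $P_0'$ and $P'_1$.
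We extend it one degree at a time.
The obstructions take values in cycles of $\bar P$ of degree $>r$, so each of them disappears after multiplying the map by $b$.
As $\bar P$ is bounded, this happens only finitely many times.
Composing with $\alpha_r\cdots\alpha_1$, we obtain a chain map $P'\to\bar P$ of degree $0$ that induces $\pm b^c\Delta$ on $Q$, for some $c$.
There is also a chain map $\bar P\to P'$ inducing the identity on $Q$.
So multiplication by $b^c\Delta$ on $P'$ factors through $\bar P$ up to homotopy.
Since $\bar P_i=0$ for $i>\nu$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:generic}
Let $E^0\xrightarrow{d}E^1\to E^2\to\cdots$ be a complex of free Banach $A$-modules.
Assume that its cohomology $H^i$ is finitely generated for $1\le i\le\nu+2$.
Then there exist a nonzero $a\in A$ and a bounded $A$-linear map $h\colon E^1\to E^0$ such that $dhd=a\,d$.
\end{prop}

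\begin{proof}
Let $B^i\subset Z^i\subset E^i$ be the coboundaries and the cocycles.
For $1\le i\le\nu+2$, there is a surjection $E^{i-1}\oplus A^s\to Z^i$ extending the differential, and it is open.
The preimage of $B^i$ is the sum of $E^{i-1}$ and a submodule of $A^s$, so it is closed.
Hence $B^i$ is closed, and we have exact sequences of Banach modules
\[ 0\to B^i\to Z^i\to H^i\to0,\qquad 0\to Z^{i-1}\to E^{i-1}\to B^i\to0. \]

For a Banach module $N$, put $\mathrm e^j(-)\coloneqq\Ext^j_A(-,N)\otimes_A\operatorname{Frac}(A)$.
A nonzero multiple of the identity of $H^i$ factors through a finite free module, so $\mathrm e^j(H^i)=0$ for $j\ge1$.
Therefore
\[ \mathrm e^j(B^i)\simeq\mathrm e^j(Z^i)\simeq\mathrm e^{j+1}(B^{i+1}),\qquad j\ge1,\quad 1\le i\le\nu+1. \]
By Lemma \ref{lem:ext}, we get $\mathrm e^1(B^1)=\mathrm e^1(B^2)=0$, for every $N$.

It follows that, up to multiplication by nonzero elements of $A$, the surjection $E^0\to B^1$ has a section, and the inclusions $B^1\to Z^1$ and $Z^1\to E^1$ have retractions.
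The composite $E^1\to Z^1\to B^1\to E^0$ of these three maps is the required $h$.
\end{proof}

\end{document}
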